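\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Derived invariance of double Hall algebras]
{A short proof of the derived invariance of double Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of Cramer's theorem that derived equivalent
hereditary categories have isomorphic double Hall algebras. The proof
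uses only the defining relations of the double, and it needs no
finiteness hypothesis beyond that of $\Hom$ and $\Ext^1$.

\section{Introduction}

The Hall algebra of an Abelian category $\A$ records the ways in which
its objects are built from a subobject and a quotient. It has a basis
vector $[A]$ for each isomorphism class, and in the conventions of
\cite{C} its product is
\begin{equation}\label{hall}
[A][B]=\frac{1}{\eu BA}\sum_{[C]}g_{A,B}^C\,[C],\qquad
g_{A,B}^C=|\{L\subset C: L\cong B,\ C/L\cong A\}|,
\end{equation}
where $\eu\cdot\cdot$ is the multiplicative Euler form. We work with
the following categories.

\begin{definition}
An \emph{Ext-finite hereditary category} is an essentially small
Abelian category in which all groups $\Hom(A,B)$ and $\Ext^1(A,B)$ are
finite and $\Ext^i=0$ for $i\ge2$.
\end{definition}

For representations of a Dynkin quiver, Ringel (\cite{R}) identified
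the Hall algebra with one half of a quantum group. Xiao (\cite{X}) used
Green's coproduct (\cite{Gr}) to obtain the whole quantum group as a
reduced Drinfeld double $DH_\A$. Sevenhant--Van den Bergh (\cite{SVdB})
and Xiao--Yang (\cite{XY}) found that reflection functors induce
isomorphisms of these doubles, and Burban--Schiffmann (\cite{BS})
studied the same phenomenon for elliptic curves. Schiffmann (\cite{Sc})
conjectured a general formula. Cramer's theorem (\cite[Theorem 1]{C})
asserts derived invariance for those Ext-finite hereditary categories
that admit a suitable dimension function $K_0(\A)\to\mathbb Z^k$.

Given an equivalence $F:D^b(\A)\to D^b(\B)$, Cramer cuts $\A$ into the
pieces $\A\cap F^{-1}(\B[i])$. He reduces the relations of $DH_\A$ to
objects of these pieces by an induction involving the coproduct, and
then checks them in six cases. Burban and Perniok (\cite{BP}) recently
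showed that a count of exact triangles used in this argument is
incorrect. They repaired the proof, keeping its strategy, for length
categories over a finite field and, with a restriction on $F$, for
coherent sheaves on possibly noncommutative curves. Other proofs first
identify the double with a new kind of Hall algebra. This is done by
Gorsky (\cite{Go}) when there are enough projectives, and by
Gorsky--Haiden (\cite{GH}) in the $1$-Calabi--Yau case.

We prove the following statement, which contains Cramer's theorem and
his explicit formula. The notation is recalled in Sections 2 and 3.

\begin{theorem}
Let $\A$ and $\B$ be Ext-finite hereditary categories. Every exact
equivalence $F:D^b(\A)\to D^b(\B)$ induces an isomorphism of algebras
$F_*:DH_\A\to DH_\B$ with $F_*(k_\alpha)=k_{F\alpha}$. If $M\in\A$,
$N\in\B$ and $FM\cong N[n]$, then
\[
F_*([M]^\pm)=
\begin{cases}
\eu NN^n\,([N]k_N^n)^\pm&\text{for $n$ even},\\
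\eu NN^n\,([N]k_N^n)^\mp&\text{for $n$ odd}.
\end{cases}
\]
\end{theorem}

The idea is to work with one category at a time. To every complex $X$
we attach an element $E_X\in DH_\A$. The commutation relation of the
double turns out to say just that $X\mapsto E_X$ is compatible with the
shift. Moreover, left multiplication by $E_M$, for $M$ indecomposable,
is given by a formula that refers only to the triangulated category.
Since indecomposables generate the Hall algebra, $E_X\mapsto E_{FX}$ is
an isomorphism. There is no decomposition of $\A$ relative to $F$, no
reduction of relations, and no case analysis. Neither Green's theorem
nor the antipode is used.

Several ingredients are known, and we include their short proofs.
Lemma 1 is a derived form of a familiar inequality for nonsplit
extensions (see \cite{GP}). The count in Lemma 2 is a special case of
the associativity of derived Hall algebras, due to To\"en (\cite{T})
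and Xiao--Xu (\cite{XX}). The elements $E_{A,B}$ of Lemma 3 are
modelled on the bases indexed by $2$-periodic complexes in
\cite{Br,LP,Z2,CLR}, and the link between such complexes and the
commutation relation comes from \cite{Br,Y,Z1}. What we add is the
extension of these elements to all of $D^b(\A)$ so that the invariant
formulas of Proposition 1 hold, and the deduction of Theorem 1 from
them.

\section{Hall algebras}

Let $\A$ be an Ext-finite hereditary category. Every $X\in D^b(\A)$ is
isomorphic to $\bigoplus_nX_n[n]$, where $X_n=H^{-n}(X)$
(\cite[\S1.6]{Kr}). We put $K=K_0(\A)=K_0(D^b(\A))$ and use the same
letter for an object and its class in $K$. The formulas
\[
\eu XY=\prod_i|\Hom(X,Y[i])|^{(-1)^i/2},\qquad (X|Y)=\eu XY\eu YX
\]
define bimultiplicative forms $K\times K\to\mathbb R_{>0}$.

For a morphism $\phi$ in $D^b(\A)$ put $C_\phi=\Cone(\phi)[-1]$. Thus
$\phi:X\to Y[1]$ lies in an exact triangle $Y\to C_\phi\to X\to Y[1]$.
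If $\xi\in\Ext^1_\A(A,B)$, then $C_\xi$ is the middle term of $\xi$. If
$f:A\to B$ is a morphism in $\A$, then
$C_f\cong\ker f\oplus(\coker f)[-1]$.

Consider the complex vector space with a basis $u_X$ indexed by the
isomorphism classes in $D^b(\A)$, graded by $\deg u_X=X\in K$. We give
it the bilinear operation
\begin{equation}\label{star}
u_X*u_Y=c(X,Y)\sum_{\phi:X\to Y[1]}u_{C_\phi},\qquad
c(X,Y)=\eu XY\prod_{j\in\mathbb Z}|\Hom(X,Y[2j])|^{j-1}.
\end{equation}
This operation is preserved by the shift and by exact equivalences. We
do not claim that it is associative on the whole space.

Call an object \emph{two-term} if it is isomorphic to $A\oplus B[-1]$
with $A,B\in\A$. Let $W$ be the span of the $u_X$ with $X$ two-term,
and let $H\subset W$ be the span of the $u_A$ with $A\in\A$. Then
$H*H\subset H$ and $H*W\subset W$. For $M\in\A$ and $X=A\oplus B[-1]$
we have
\begin{equation}\label{two}
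\Hom(M,X[i])=0\ \text{ for }i\notin\{0,1,2\},\qquad
c(M,X)=\frac{\eu MX}{|\Hom(M,A)|}.
\end{equation}
In particular,
\begin{equation}\label{AB}
u_A*u_{B[-1]}=\eu AB^{-1}\sum_{f:A\to B}u_{\ker f\oplus(\coker f)[-1]}.
\end{equation}

The algebra $(H,*)$ is the Hall algebra \eqref{hall}, written in the
basis
\[
u_A=\eu AA^{-1}|\Aut A|\,[A].
\]
In particular it is associative, with unit $u_0$. The identification is
Riedtmann's formula (\cite{Rie})
\[
g_{A,B}^C\,|\Aut A|\,|\Aut B|
=\frac{|\Aut C|}{|\Hom(A,B)|}\,
|\{\xi\in\Ext^1(A,B):C_\xi\cong C\}|,
\]
both sides of which count the exact sequences $0\to B\to C\to A\to0$.

All our inductions will be on the positive integer
\[
\mu(X)=m(X,X),\qquad\text{where }\ m(X,Y)=\prod_i|\Hom(X,Y[i])|.
\]
It does not change when a direct summand of $X$ is shifted.

\begin{lemma}
If $\phi:X\to Y[1]$ is nonzero, then $\mu(C_\phi)<\mu(X\oplus Y)$. In
particular, $\mu(\ker f\oplus\coker f)<\mu(A\oplus B)$ for every
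nonzero $f:A\to B$ in $\A$.
\end{lemma}

\begin{proof}
Put $C=C_\phi$. The long exact sequences give
$m(Z,C)\le m(Z,X)\,m(Z,Y)$ and $m(C,Z)\le m(X,Z)\,m(Y,Z)$ for all $Z$.
The second inequality is strict for $Z=Y$, because the image of
$\Hom(C,Y)\to\Hom(Y,Y)$ does not contain the identity. Hence
$\mu(C)\le m(C,X)\,m(C,Y)<\mu(X\oplus Y)$.
\end{proof}

\begin{lemma}
1) The algebra $H$ is generated by the $u_M$ with $M\in\A$
indecomposable.

2) The operation $*$ makes $W$ a free left $H$-module with basis
$\{u_{B[-1]}\}$.
\end{lemma}

\begin{proof}
If $A,B\in\A$ are nonzero, then $\mu(A),\mu(B)<\mu(A\oplus B)$. By
Lemma 1, $u_A*u_B$ is a nonzero multiple of $u_{A\oplus B}$ plus terms
with smaller $\mu$. This gives 1) by induction.

In the same way, \eqref{AB} is a nonzero multiple of
$u_{A\oplus B[-1]}$ plus terms with smaller $\mu$, so the products
$u_A*u_{B[-1]}$ form a basis of $W$. As $H$ is associative, 2) will
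follow from
\[
(u_M*u_A)*u_{B[-1]}=u_M*(u_A*u_{B[-1]})\qquad(M,A,B\in\A).
\]
The Euler forms on the two sides agree, so by \eqref{two} we must show
that
\begin{equation}\label{assoc}
\sum_{\xi\in\Ext^1(M,A)}\ \sum_{h:C_\xi\to B}u_{C_h}
=\sum_{f:A\to B}\frac{|\Hom(M,A)|}{|\Hom(M,\ker f)|}
\sum_{\phi:M\to\Cone(f)}u_{C_\phi}.
\end{equation}
Fix $\xi$ and $f$, with the corresponding exact sequence and triangle
\[
0\to A\xrightarrow{i}C_\xi\xrightarrow{p}M\to0,\qquad
A\xrightarrow{f}B\xrightarrow{v}\Cone(f)\xrightarrow{w}A[1].
\]
It suffices to match the parts of the two sums indexed by
\[
S=\{h:hi=f\}\qquad\text{and}\qquad T=\{\phi:w\phi=\xi\}.
\]
Each of these sets is nonempty exactly when $f[1]\circ\xi=0$, so assume
this. The group $\Hom(M,B)$ acts simply transitively on $S$ by
$h\mapsto h+sp$. It acts transitively on $T$ by $\phi\mapsto\phi+vs$,
and the stabilizer $f\circ\Hom(M,A)$ has order
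$|\Hom(M,A)|/|\Hom(M,\ker f)|$.

Use $p$ to identify $\Cone(i)$ with $M$ in $D^b(\A)$, so that $\xi$ is
the projection $\Cone(i)\to A[1]$. For $h\in S$, the chain map
$\phi_h=(1_A,h):\Cone(i)\to\Cone(f)$ then belongs to $T$. The map
$h\mapsto\phi_h$ is equivariant, so all its fibres have the order of
that stabilizer. Finally, $\Cone(\phi_h)$ contains $\Cone(h)$ as a
subcomplex with acyclic quotient $\Cone(1_{A[1]})$. Thus
$C_{\phi_h}\cong C_h$, and \eqref{assoc} follows.
\end{proof}

\section{Double Hall algebras}

The extended Hall algebra $\tilde H$ is obtained from $H$ by adjoining
the group algebra of $K$, with basis $k_\alpha$, subject to
$k_\alpha u_A=(\alpha|A)\,u_Ak_\alpha$. In our basis, the coproduct and
pairing of \cite[\S3]{C} read
\[
\Delta(u_Ak_\alpha)=\sum_{I\subset A}\eu{A/I}{I}\,
u_{A/I}k_{I+\alpha}\otimes u_Ik_\alpha,\qquad
\varphi(u_Ak_\alpha,u_Bk_\beta)=(\alpha|\beta)\,|\Isom(A,B)|.
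\]

\begin{definition}
The \emph{double Hall algebra} $DH_\A$ is generated by two copies
$\tilde H^+$, $\tilde H^-$ of $\tilde H$, subject to
$k_\alpha^-=k_{-\alpha}^+$ and
\begin{equation}\label{dd}
\sum\varphi(a_{(2)},b_{(1)})\,a_{(1)}^+b_{(2)}^-
=\sum\varphi(a_{(1)},b_{(2)})\,b_{(1)}^-a_{(2)}^+
\qquad(a,b\in\tilde H),
\end{equation}
where $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. We write $k_\alpha$ for
$k_\alpha^+$.
\end{definition}

The algebra $DH_\A$ is $K$-graded, with $\deg u_A^\pm=\pm A$ and
$\deg k_\alpha=0$. Exchanging the two copies gives an algebra involution
$\iota$ with $\iota(u_A^\pm)=u_A^\mp$ and $\iota(k_\alpha)=k_{-\alpha}$.

The following linear action of $K$ on $DH_\A$ absorbs nearly all the
Euler forms. For $x$ of degree $\gamma$, put
\[
t^\alpha x=\eu\alpha\gamma^{-1}k_\alpha x=\eu\gamma\alpha\,xk_\alpha.
\]
If $y$ has degree $\delta$, then
\begin{equation}\label{t}
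t^\alpha t^\beta=t^{\alpha+\beta},\qquad
\iota\,t^\alpha=t^{-\alpha}\iota,\qquad
(t^\alpha x)(t^\beta y)=
\frac{\eu\alpha\delta}{\eu\gamma\beta}\,t^{\alpha+\beta}(xy).
\end{equation}
Taking $\alpha=\gamma$ and $\beta=\delta$ shows that
$x\mapsto t^{\deg x}x$ is an algebra automorphism. Hence so is
\[
\sigma(x)=\iota(t^{\deg x}x)=t^{-\deg x}\iota(x).
\]

Now take $a=u_A$ and $b=u_B$ in \eqref{dd}. The left side is a sum over
subobjects $I\subset A$, $N\subset B$ and isomorphisms $B/N\cong I$,
that is, over the finitely many morphisms $g:B\to A$. With $L=A/I$, the
term of $g$ is $\eu LI\eu IN\,u_L^+k_Iu_N^-=t^I(u_L^+u_N^-)$. The right
side is obtained by exchanging $A$ with $B$ and applying $\iota$. So
the relation reads
\begin{equation}\label{comm}
\sum_{g:B\to A}t^{\im g}\bigl(u^+_{\coker g}\,u^-_{\ker g}\bigr)
=\sum_{f:A\to B}t^{-\im f}\bigl(u^-_{\coker f}\,u^+_{\ker f}\bigr).
\end{equation}
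Taking $a=u_Ak_\alpha$ and $b=u_Bk_\beta$ instead only multiplies both
sides on the right by $(\alpha|\beta)k_{\alpha-\beta}$. Therefore
$DH_\A$ is presented by \eqref{comm} together with
\begin{equation}\label{easy}
k_0=u_0^\pm=1,\quad k_\alpha k_\beta=k_{\alpha+\beta},\quad
k_\alpha u_A^\pm=(\alpha|A)^{\pm1}u_A^\pm k_\alpha,\quad
u_A^\pm u_B^\pm=(u_A*u_B)^\pm.
\end{equation}

In \cite{C} the double is constructed on the vector space
$\tilde H\otimes\tilde H$, so that its reduced quotient satisfies these
relations and has the basis $k_\alpha u_A^+u_B^-$. This is the same
algebra as ours. Indeed, by \eqref{comm}, Lemma 1 and induction on
$\mu(A\oplus B)$, each $u_B^-u_A^+$ is a linear combination of such
monomials. So they span our $DH_\A$, and the natural map to the algebra
of \cite{C} is bijective.

\section{Complexes and normal form}

We first show that the commutation relation \eqref{comm} amounts to a
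symmetry. In the next lemma, $U$ is the double Hall algebra of any
Ext-finite hereditary category whose Grothendieck group is identified
with $K$ compatibly with the Euler forms. We will use one implication
for $U=DH_\A$ and the other for $U=DH_\B$.

\begin{lemma}
Let $E:W\to U$, $u_X\mapsto E_X$, be a degree-preserving linear map
such that
\begin{equation}\label{hyp}
E(u_A*u_{B[-1]})=E_A\cdot t^B\iota(E_B)\qquad(A,B\in\A).
\end{equation}
Put $E_{A,B}=t^{-B}E_{A\oplus B[-1]}$. The following are equivalent:

(a) all relations \eqref{comm} hold with $E_A$, $\iota(E_A)$ in place
of $u_A^+$, $u_A^-$;

(b) $\iota(E_{A,B})=E_{B,A}$ for all $A,B\in\A$.
\end{lemma}

\begin{proof}
By \eqref{AB} and \eqref{t}, the hypothesis says that
\[
E_A\,\iota(E_B)=\sum_{f:A\to B}t^{-\im f}E_{\ker f,\coker f}.
\]
Substitute this into the left side of \eqref{comm}. A morphism
$\bar f:\coker g\to\ker g$ is the same as a morphism $f:A\to B$ with
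$fg=0$ and $gf=0$. Its image is $\im f$, its kernel is
$P=\ker f/\im g$, and its cokernel is $Q=\ker g/\im f$. So the left
side is $\sum t^{\im g-\im f}E_{P,Q}$, summed over all such pairs
$(f,g)$. Exchanging $A$ with $B$ and applying $\iota$ gives the right
side. Thus \eqref{comm} becomes
\[
\sum_{fg=0,\ gf=0}t^{\im g-\im f}\bigl(E_{P,Q}-\iota(E_{Q,P})\bigr)=0,
\]
and (b) implies (a). The term with $f=g=0$ is
$E_{A,B}-\iota(E_{B,A})$. All other terms have
$\mu(P\oplus Q)<\mu(A\oplus B)$, by Lemma 1 applied to $g$ and
$\bar f$. So (a) implies (b) by induction.
\end{proof}

\begin{proposition}
There is a degree-preserving linear map $E:u_X\mapsto E_X\in DH_\A$,
defined for all $X\in D^b(\A)$, such that $E_A=u_A^+$ for $A\in\A$ and

(i) $E_{Y\oplus Z[2]}=t^{2Z}E_{Y\oplus Z}$ for all $Y,Z\in D^b(\A)$;

(ii) $E_{X[1]}=\sigma(E_X)$ for all $X\in D^b(\A)$;

(iii) $E_ME_X=E(u_M*u_X)$ whenever $M$ lies in a shift of $\A$ and
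$\Hom(M,X[i])=0$ for all odd $i\ne1$.
\end{proposition}

\begin{proof}
By Lemma 2 there is a unique linear map $E:W\to DH_\A$ with
\begin{equation}\label{mod}
E_{B[-1]}=t^Bu_B^-,\qquad E(a*x)=a^+E(x)\quad(a\in H,\ x\in W).
\end{equation}
It preserves degrees, sends $u_A$ to $u_A^+$, and satisfies
\eqref{hyp}. Lemma 3 therefore gives $\iota(E_{A,B})=E_{B,A}$. For an
arbitrary $X=\bigoplus X_n[n]$ we define
\begin{equation}\label{EX}
E_X=t^{\omega(X)}E_{X_{\mathrm{ev}},X_{\mathrm{odd}}},\qquad
\omega(X)=\sum_n(-1)^n\,n\,X_n\in K,
\end{equation}
where $X_{\mathrm{ev}}$ and $X_{\mathrm{odd}}$ are the direct sums of
the $X_n$ with $n$ even and odd. This extends the map on $W$, because
$\omega(A\oplus B[-1])=B$. Now (i) follows from
$\omega(Z[2])=\omega(Z)+2Z$. Since $\omega(X[1])=-X-\omega(X)$, we also
get (ii):
\[
\sigma(E_X)=t^{-X-\omega(X)}E_{X_{\mathrm{odd}},X_{\mathrm{ev}}}
=E_{X[1]}.
\]

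To prove (iii), apply a power of $\sigma$ to arrange that $M\in\A$. If
$X$ is two-term, then (iii) is \eqref{mod}. We reduce to this case by
shifting summands of $X$.

Suppose that $X=Y\oplus Z$ with $\Hom(M,Z[i])=0$ for \emph{all} odd
$i$. We claim that replacing $Z$ by $Z[2]$ applies the invertible
operator $\eu MZ^{-2}t^{2Z}$ to both sides of (iii). For the left side
this follows from (i) and \eqref{t}. The right side equals
\[
c(M,Y)\,c(M,Z)\sum_{\phi:M\to Y[1]}E_{C_\phi\oplus Z},
\]
so there the claim follows from (i) and
\[
\frac{c(M,Z[2])}{c(M,Z)}=\prod_j|\Hom(M,Z[2j])|^{-1}=\eu MZ^{-2}.
\]
Hence even shifts of such a summand $Z$ do not affect the validity of
(iii).

Every summand $Z=X_n[n]$ with $n\ne0,-1$ is of this kind. Indeed,
$\Hom(M,Z[1])=\Ext^{n+1}(M,X_n)=0$ as $\A$ is hereditary, and the other
odd degrees vanish by hypothesis. Shifting these summands by even
amounts into $\A$ or $\A[-1]$ makes $X$ two-term.
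\end{proof}

\section{Proof of Theorem 1}

Let $F:D^b(\A)\to D^b(\B)$ be as in Theorem 1. Proposition 1 applies to
both $\A$ and $\B$, and we write $E$ for both of the resulting maps.

\begin{proposition}
There is an algebra homomorphism $F_*:DH_\A\to DH_\B$ that commutes
with $\iota$ and satisfies $F_*(k_\alpha)=k_{F\alpha}$ and
$F_*(E_X)=E_{FX}$ for all $\alpha\in K$ and $X\in D^b(\A)$.
\end{proposition}

\begin{proof}
Identify the two Grothendieck groups by means of $F$; this respects the
Euler forms. Define a linear map $E'$ by $u_X\mapsto E'_X=E_{FX}$. It
preserves degrees and satisfies (i) and (ii), since $F$ is additive and
commutes with the shift. We claim that
\begin{equation}\label{key}
E'(a)E'(x)=E'(a*x)\qquad(a\in H,\ x\in W).
\end{equation}
If $M\in\A$ is indecomposable, then so is $FM$, which therefore lies in
a shift of $\B$. If $X$ is two-term, then \eqref{two} shows that the
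pair $FM,FX$ satisfies the hypothesis of (iii). As $F$ preserves $*$,
this proves \eqref{key} for $a=u_M$. It is trivial for $a=u_0$. If it
holds for $a$ and for $b$, then it holds for $a*b$, because
\[
E'(a*b)E'(x)=E'(a)E'(b)E'(x)=E'(a*(b*x))=E'((a*b)*x)
\]
by part 2) of Lemma 2. Part 1) of that lemma now gives \eqref{key} in
general.

Consider the assignment
\[
k_\alpha\mapsto k_\alpha,\qquad u_A^+\mapsto E'_A,\qquad
u_A^-\mapsto\iota(E'_A).
\]
It respects the relations \eqref{easy}, by \eqref{key} and because it
preserves degrees. For \eqref{comm} we use Lemma 3. By (ii) and then
(i),
\[
\iota\bigl(t^{-B}E'_{A\oplus B[-1]}\bigr)
=t^{A}E'_{A[1]\oplus B}=t^{-A}E'_{B\oplus A[-1]},
\]
which is condition (b) for $E'$. Taking $A=0$ gives
$E'_{B[-1]}=t^B\iota(E'_B)$, so the hypothesis \eqref{hyp} is a case of
\eqref{key}. Hence \eqref{comm} is respected, and the assignment
defines a homomorphism $F_*$.

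By construction $F_*$ commutes with $\iota$ and with the $t^\alpha$. By
\eqref{hyp}, the maps $F_*\circ E$ and $E'$ agree on the basis
$u_A*u_{B[-1]}$ of $W$. By (i), they agree on every $u_X$.
\end{proof}

The elements $k_\alpha$ and $E_X$ generate the double Hall algebra,
since $u_A^+=E_A$ and $u_A^-=t^{-A}E_{A[-1]}$. So a quasi-inverse of
$F$ induces an inverse of $F_*$.

Finally, suppose that $FM\cong N[n]$, and let $\varepsilon=(-1)^n$. By
\eqref{EX},
\[
F_*(u_M^+)=E_{N[n]}=t^{\varepsilon nN}u_N^\varepsilon
=\eu NN^n\,(u_Nk_N^n)^\varepsilon,
\]
and applying $\iota$ gives $F_*(u_M^-)$. Since $\eu MM=\eu NN$ and
$|\Aut M|=|\Aut N|$, the same formulas hold with $[M]$, $[N]$ in place
of $u_M$, $u_N$. This completes the proof of Theorem 1. \qed

\section{Reflection functors}

As an illustration, let $\A$ be the category of finite-dimensional
representations over $\mathbb F_q$ of a finite quiver without oriented
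cycles, and let $F$ be the derived reflection functor at a sink. Write
$S$ and $S'$ for the simple representations at this vertex before and
after the reflection. Then $FS\cong S'[-1]$, while every other
indecomposable $M$ is sent to its reflection $M'$. Proposition 2 gives
\[
F_*(u_S^+)=t^{S'}u_{S'}^-=\sqrt q\;k_{S'}u_{S'}^-,\qquad
F_*(u_S^-)=\sqrt q\;k_{S'}^{-1}u_{S'}^+,\qquad
F_*(u_M^\pm)=u_{M'}^\pm.
\]
Up to normalization, these are the isomorphisms of \cite{SVdB} and
\cite{XY}.

\end{document}
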